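\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\section{#1}\setcounter{equation}{0}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{D}[Th]{Definition}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Problem}[Th]{Problem}
\title{Characterization of the Nagata Dimension by Extension of Lipschitz Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A metric space has Nagata dimension at most $n$ if and only if each of its closed subspaces admits a bounded linear extension of Lipschitz functions that uses at most $n+1$ values of the function at every point. It is also equivalent that Lipschitz maps into complete Lipschitz $(n-1)$-connected spaces always extend, which is the converse of the Lang--Schlichenmaier theorem. Finiteness of the Nagata dimension is equivalent to extendability of Lipschitz maps into $p$-Banach spaces, for any one $p<1$. No uniform bound on the extension constants is assumed.
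\end{abstract}

\sect{Formulation of the Main Results}

For a metric space $(M,d)$ and a Banach space $X$ we write $Lip(M,X)$ for the space of Lipschitz maps $f:M\to X$, and $L(f)$ for the Lipschitz constant. We omit $X$ when $X=\mathbb R$. Subspaces $M^{o}\subset M$ are nonempty and carry the induced metric. A {\em simultaneous extension} is a linear operator $E:Lip(M^{o},X)\to Lip(M,X)$ with $Ef|_{M^{o}}=f$ and $\|E\|:=\sup\{L(Ef):L(f)\leq 1\}<\infty$.

Such operators have been built in two ways. Whitney's method combines a bounded number of values of $f$ by means of a partition of unity. The method of A.~and Yu.~Brudnyi [BB1], [BB2] and that of Lee and Naor [LN] average $f$ against a measure. We determine exactly on which spaces the first kind of operator is available for all subspaces, and how many values it needs.

\begin{D}\label{d1}
A simultaneous extension $E:Lip(M^{o})\to Lip(M)$ has depth at most $k$ if for every $m\in M$ there are $m_{1},\dots,m_{k}\in M^{o}$ and $c_{1},\dots,c_{k}\in\mathbb R$ such that
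\begin{equation}\label{depth}
(Ef)(m)=\sum_{i=1}^{k}c_{i}f(m_{i})\qquad\text{for all } f\in Lip(M^{o}).
\end{equation}
\end{D}
The notion comes from the theory of Whitney's extension problem, see [BS] and [F].

\begin{D}\label{d2}
An $(n,s,t)$-partition of a metric space is a partition into sets of diameter at most $t$ such that every subset of diameter at most $s$ meets at most $n+1$ of them. The Nagata dimension $\dim_{N}M$ is the least integer $n\geq 0$ such that, for some $c\geq 1$, the space $M$ has an $(n,s,cs)$-partition for every $s>0$. If there is no such $n$, then $\dim_{N}M=\infty$.
\end{D}
The usual definition uses covers. It is equivalent, since shrinking the members turns a cover into a partition.

A metric space $Y$ is {\em Lipschitz $(n-1)$-connected} if there is $\gamma$ such that, for $1\leq l\leq n$, every $L$-Lipschitz map from the unit sphere of $\mathbb R^{l}$ into $Y$ has a $\gamma L$-Lipschitz extension to the ball. For $n=0$ this is no restriction. Finally, $Y_{n}$ denotes a fixed countable $n$-dimensional simplicial complex, described in Section 2.

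The first result is

\begin{Th}\label{t1}
For a metric space $M$ and an integer $n\geq 0$ the following are equivalent.
\begin{itemize}
\item[(a)] $\dim_{N}M\leq n$.
\item[(b)] Every closed subspace $M^{o}\subset M$ admits a simultaneous extension $Lip(M^{o})\to Lip(M)$ of depth at most $n+1$.
\item[(c)] Every Lipschitz map from a subspace of $M$ into a complete Lipschitz $(n-1)$-connected space has a Lipschitz extension to $M$.
\item[(d)] There is $K$ such that every Lipschitz map $f$ from a subspace of $M$ into $Y_{n}$ has a $KL(f)$-Lipschitz extension $M\to Y_{n}$.
\end{itemize}
When these hold, the operators in (b) can be chosen with norms bounded independently of $M^{o}$.
\end{Th}

The second result concerns $p$-Banach spaces, $0<p<1$. These are complete quasi-normed spaces with $\|x+y\|^{p}\leq\|x\|^{p}+\|y\|^{p}$. Let $e_{p}(M)$ be the infimum of those $K\geq 1$ for which every Lipschitz map $f$ from a subspace of $M$ into a $p$-Banach space has a $KL(f)$-Lipschitz extension to $M$.

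\begin{Th}\label{t2}
Fix $0<p<1$. For a metric space $M$ the following are equivalent.
\begin{itemize}
\item[(a)] $\dim_{N}M<\infty$.
\item[(b)] Every closed subspace of $M$ admits a simultaneous extension of some finite depth.
\item[(c)] Every Lipschitz map from a subspace of $M$ into a $p$-Banach space has a Lipschitz extension to $M$.
\end{itemize}
Moreover, if $n:=\dim_{N}M<\infty$, then with $C(M)$ independent of $p$,
\begin{equation}\label{ep}
8^{-p}(n+1)^{1-p}-1\leq e_{p}(M)^{p}\leq C(M)^{p}(2n+1)^{1-p}.
\end{equation}
In particular, all limit points of $e_{p}(M)^{p}$ as $p\to 0$ lie in $[n,2n+1]$.
\end{Th}

So extendability into $p$-Banach spaces does not depend on $p<1$. The case $p=1$ is different, and there averaging cannot be dispensed with.

\begin{Th}\label{t3}
There is a compact metric space $M$ with the following properties.
\begin{itemize}
\item[(i)] For every $M^{o}\subset M$, every metric space $\widehat M\supset M^{o}$ and every Banach space $X$ there is a simultaneous extension $Lip(M^{o},X)\to Lip(\widehat M,X)$ whose norm is bounded by a numerical constant.
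\item[(ii)] Some closed subspace of $M$ has no simultaneous extension to $M$ of finite depth.
\end{itemize}
\end{Th}

We now compare these theorems with earlier work.

The sufficiency of the dimension condition is known. Lang and Schlichenmaier proved the following [LS, Theorem 1.5 and Corollary 1.7]. If $\dim_{N}M\leq n$ and $Y$ is complete and Lipschitz $(n-1)$-connected, then Lipschitz maps from subspaces of $M$ into $Y$ extend to $M$, with a loss independent of the subspace and of the map. Their proof contains the Whitney cover that we use for (b); see [Ba] for explicit constants. Extension into $p$-Banach spaces under finite Nagata dimension is due to B\'{\i}ma [Bi], see also [AA]. His bound contains the factor $(n+1)^{1/p-1}$, and (\ref{ep}) shows that a factor of this order is needed for every space of large dimension $n$. Spaces with a doubling measure $\mu$, the subject of [BB2], are covered by these results: their Nagata dimension is at most $\log_{2}D(\mu)$, where $D(\mu)$ is the doubling constant [LR].

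What is new here is the necessity. The closest earlier result that we know is that of Brodskiy, Dydak, Higes and Mitra [BDHM]. It detects $\dim_{N}M\leq n$ by Lipschitz extension into the sphere $S^{n}$, but only among spaces already known to have finite Nagata dimension. Condition (d) needs no such assumption, at the price of replacing $S^{n}$ by $Y_{n}$. The last step of our argument, which passes from a Lipschitz partition of unity to a cover, is the one used in [LS, \S 2]. Uniformly discrete subspaces have been used before to obstruct extension, for instance in [NRa].

Conditions (b) and (c) of both theorems contain no constants. They suffice because we construct one closed subspace that tests all the relevant scales at once. For general simultaneous extensions, a passage from individual to uniform bounds is proved in [BB1, \S 2], for spaces that are proper or have a certain transitivity property. Our selection argument works in every metric space.

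Given Theorem \ref{t2}, Theorem \ref{t3} follows quickly from [LN]. It uses the fact that snowflaking improves random partitions, an effect also quantified in [AM].

We do not settle the main quantitative question left by [LN] and [BB2], namely whether their bound $O(\log D(\mu))$ for Banach targets is optimal; see [NRe] for its status. Our results raise another question.

\begin{Problem}
Does $\lim_{p\to 0}e_{p}(M)^{p}$ exist, and is it determined by $\dim_{N}M$?
\end{Problem}

\sect{Proofs of Theorems \ref{t1} and \ref{t2}}

We first build the test subspace and prove a criterion, Proposition \ref{key}, from which all the necessity statements follow. The extension operator is constructed at the end of the section. Balls $B(a,R)$ are closed, and $t_{+}:=\max\{t,0\}$.

\medskip
{\underline{\em Auxiliary results}}

The first lemma is the standard quantitative form of the finite union theorem, cf.\ [LS, \S 2]. Its proof will be used again later.

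\begin{Lm}\label{union}
If $A$ has an $(n,s,t)$-partition and $B$ has an $(n,2t+3s,t')$-partition, then $A\cup B$ has an $(n,s,t'+2t+2s)$-partition.
\end{Lm}
{\bf Proof.} We may assume $A\cap B=\emptyset$. Suppose that a member $U$ of the first partition has a point at distance at most $s$ from a point of $B$. Fix such a point $b_{U}\in B$, and attach $U$ to the member of the second partition containing $b_{U}$. The enlarged members and the unattached sets $U$ form a partition of $A\cup B$ into sets of diameter at most $t'+2(t+s)$.

Let $T\subset A\cup B$ have diameter at most $s$. If $T\subset A$, it meets at most $n+1$ of the sets $U$, hence at most $n+1$ new members. If $T$ meets $B$, then every $U$ meeting $T$ is attached. The set
$$
T':=(T\cap B)\cup\{b_{U}:U\cap T\neq\emptyset\}
$$
has diameter at most $2t+3s$. Every new member meeting $T$ is the enlargement of a member meeting $T'$, and there are at most $n+1$ of those. \ $\Box$

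\begin{Lm}\label{basic}
\begin{itemize}
\item[(i)] $\dim_{N}(A\cup B)=\max\{\dim_{N}A,\dim_{N}B\}$.
\item[(ii)] Let $c\geq 1$. If $A$ has an $(n,s,cs)$-partition and $B$ is contained in $q\geq 1$ balls of radius $2cs$, then $A\cup B$ has an $(n,s,13qcs)$-partition.
\item[(iii)] If every finite subset of $A$ has an $(n,s,t)$-partition, then so does $A$.
\end{itemize}
\end{Lm}
{\bf Proof.} Part (i) is immediate from Lemma \ref{union}.

For (ii), split $B$ into classes of points joined by chains in $B$ with steps at most $5cs$. A chain can be shortened so that it has at most two points in each ball, these being consecutive. So the classes have diameter at most $9qcs$, and they form a $(0,5cs,9qcs)$-partition. Now apply Lemma \ref{union}.

For (iii), the equivalence relations on $A$ form a compact subset of $\{0,1\}^{A\times A}$. A relation gives an $(n,s,t)$-partition exactly when equivalent points are at distance at most $t$ and no $n+2$ pairwise inequivalent points have diameter at most $s$. These are closed conditions, each involving finitely many points, and by assumption any finite number of them can be met. \ $\Box$

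\medskip
Until the construction of the extension operator we assume $\dim_{N}M\geq 1$, since the necessity statements and the lower bound in (\ref{ep}) are trivial otherwise. Set
$$
n_{k}:=\min\{k,\ \dim_{N}M-1\},\qquad k=1,2,\dots
$$
The next lemma finds increasingly strong obstructions that are far enough apart not to interfere.

\begin{Lm}\label{select}
There are finite sets $F_{k}\subset M$ and numbers $s_{k}>0$ such that $F_{k}$ has no $(n_{k},s_{k},k^{2}s_{k})$-partition and
\begin{equation}\label{far}
d(F_{k},F_{l})\geq k^{2}s_{k}\qquad\text{for all } l\neq k.
\end{equation}
\end{Lm}
{\bf Proof.} Call $A\subset M$ {\em large} if $\dim_{N}A=\dim_{N}M$. By Lemma \ref{basic}(i), if a finite union is large, then so is one of its terms. Write $P_{k}:=F_{1}\cup\dots\cup F_{k-1}$. Along with $F_{k}$ and $s_{k}$ we construct large sets $M=M_{0}\supset M_{1}\supset\cdots$ such that
\begin{equation}\label{ind}
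F_{k}\subset M_{k-1},\qquad d(F_{k},\,P_{k}\cup M_{k})\geq k^{2}s_{k}.
\end{equation}
This gives (\ref{far}), because $F_{l}\subset M_{k}$ for $l>k$.

Suppose that $k-1$ steps have been made, and put $c:=k^{2}$ and $q:=|P_{k}|+1$. Since $\dim_{N}M_{k-1}>n_{k}$, Lemma \ref{basic}(iii) gives $s>0$ and a finite set $F'\subset M_{k-1}$ with no $(n_{k},s,13qcs)$-partition. The set $M_{k-1}$ is the union of the finitely many sets
$$
\{x\in M_{k-1}:d(x,F')\geq cs\},\qquad M_{k-1}\cap B(a,cs)\quad (a\in F').
$$
Let $M_{k}$ be a large one among them. If it is of the second kind, let $a$ be the corresponding center. Otherwise let $a$ be any point of $F'$. Define
$$
s_{k}:=s,\qquad F_{k}:=F'\setminus\bigcup_{y\in P_{k}\cup\{a\}}B(y,2cs).
$$
Then (\ref{ind}) holds in both cases. If $F_{k}$ had an $(n_{k},s,cs)$-partition, Lemma \ref{basic}(ii) would contradict the choice of $F'$. \ $\Box$

\medskip
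{\underline{\em Test subspace}}

Put $r_{k}:=ks_{k}$. Choose $N_{k}\subset F_{k}$ maximal among subsets whose distinct points are at distance at least $r_{k}$. Thus every point of $F_{k}$ is at distance less than $r_{k}$ from $N_{k}$. The {\em test subspace} is
$$
M^{*}:=\overline{\textstyle\bigcup_{k}N_{k}}.
$$
By (\ref{far}),
\begin{equation}\label{iso}
d(F_{k},M^{*}\setminus N_{k})\geq kr_{k}.
\end{equation}

Let $Z$ be the set of finitely supported integer sequences. For a finitely supported real sequence $u$, let $|u|$ be its supremum norm. Enumerate $F_{k}$ and regard
$$
\iota_{k}(x):=\big((k-d(x,a)/r_{k})_{+}\big)_{a\in F_{k}},\qquad x\in M,
$$
as such a sequence. The map $\iota_{k}$ is $1/r_{k}$-Lipschitz, and it vanishes on $M^{*}\setminus N_{k}$ by (\ref{iso}). The coordinate $a=x$ shows that
\begin{equation}\label{low}
|\iota_{k}(x)-\iota_{k}(y)|\geq\min\{k,\ d(x,y)/r_{k}\}\qquad (x,y\in F_{k}).
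\end{equation}
Define $\zeta_{k}:M^{*}\to Z$ by taking the integer part of each coordinate of $\iota_{k}$. If $\zeta_{k}(x)\neq\zeta_{k}(y)$, then $x$ or $y$ lies in $N_{k}$, so $d(x,y)\geq r_{k}$. Hence
\begin{equation}\label{zeta}
|\zeta_{k}(x)-\zeta_{k}(y)|\leq\frac{2d(x,y)}{r_{k}}\qquad (x,y\in M^{*}).
\end{equation}

Let ${\cal G}$ be the set of bounded $1$-Lipschitz functions on $Z$. It contains the indicator of every subset of $Z$. For $\mu\in l_{1}(Z)$ write $\langle\mu,g\rangle:=\sum_{u}\mu_{u}g(u)$, and let $\delta_{u}$ be the unit mass at $u$.

\begin{Proposition}\label{key}
Let $K\geq 1$, $\eta>0$ and an integer $n\geq 0$ be given. Suppose that for every $k$ there is a map $\phi=\phi^{k}:F_{k}\to l_{1}(Z)$ with the following properties.
\begin{itemize}
\item[(i)] $\phi(z)=\delta_{\zeta_{k}(z)}$ for $z\in N_{k}$.
\item[(ii)] $|\langle\phi(x)-\phi(y),g\rangle|\leq Kd(x,y)/r_{k}$ for $x,y\in F_{k}$ and $g\in{\cal G}$.
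\item[(iii)] For each $x\in F_{k}$, at most $n+1$ of the coordinates $\phi_{u}(x)$ exceed $\eta$.
\item[(iv)] If $x\in F_{k}$, $A\subset Z$ and $\sum_{u\in A}\phi_{u}(x)_{+}\geq\frac12$, then $\phi_{u}(x)\geq 2\eta$ for some $u\in A$.
\end{itemize}
Then $\dim_{N}M\leq n$.
\end{Proposition}
{\bf Proof.} Fix $k>\max\{8K,K/\eta\}$ and set
$$
U_{u}:=\{x\in F_{k}:\ |u-\iota_{k}(x)|\leq 4K,\ \ \phi_{u}(x)\geq 2\eta\},\qquad u\in Z.
$$

These sets cover $F_{k}$. Indeed, given $x\in F_{k}$, take $z\in N_{k}$ with $d(x,z)<r_{k}$ and put $g(u):=(2K-|u-\zeta_{k}(z)|)_{+}$. By (i) and (ii),
$$
\langle\phi(x),g\rangle\geq 2K-K=K.
$$
Since $0\leq g\leq 2K$, the positive part of $\phi(x)$ has mass at least $\frac12$ on the set $\{g>0\}$. By (iv) this set contains a point $u$ with $\phi_{u}(x)\geq 2\eta$. Also $|u-\iota_{k}(x)|\leq 2K+2\leq 4K$, so $x\in U_{u}$.

Next, (\ref{low}) and $k>8K$ give $\diam U_{u}\leq 8Kr_{k}\leq k^{2}s_{k}$.

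Finally, let $T\subset F_{k}$ have diameter at most $s_{k}=r_{k}/k$, and fix $x\in T$. If $T$ meets $U_{u}$, then (ii), applied to the indicator of $\{u\}$, gives $\phi_{u}(x)\geq 2\eta-K/k>\eta$. By (iii), $T$ meets at most $n+1$ of the sets $U_{u}$.

Thus $F_{k}$ has an $(n,s_{k},k^{2}s_{k})$-partition, and Lemma \ref{select} forces $n>n_{k}$. This holds for all large $k$, so $n\geq\dim_{N}M$. \ $\Box$

\medskip
We note one special case for later use.
\begin{equation}\label{fin}
\begin{array}{c}
\text{If each $\phi(x)$ has at most $n+1$ nonzero coordinates,}\\
\text{then (iii) and (iv) hold with $\eta=1/(4n+4)$.}
\end{array}
\end{equation}

{\underline{\em The complex $Y_{n}$}}

For a finitely supported $\mu$ on $Z$ of total mass zero, let $\|\mu\|_{*}:=\sup_{g\in{\cal G}}\langle\mu,g\rangle$ be its Kantorovich norm. Write $b(\mu):=\sum_{u}\mu_{u}u$. Then $\|\delta_{u}-\delta_{v}\|_{*}=|u-v|$ and
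\begin{equation}\label{kant}
\tfrac12\|\mu\|_{1}\leq\|\mu\|_{*}\leq\tfrac12\diam(\supp\mu)\,\|\mu\|_{1},\qquad |b(\mu)|\leq\|\mu\|_{*}.
\end{equation}
We define $Y_{n}$ as the set of probability measures on $Z$ whose support has at most $n+1$ points and diameter at most $1$. Its metric is $\|\mu-\nu\|_{*}$.

\begin{Lm}\label{conn}
The space $Y_{n}$ is complete and Lipschitz $(n-1)$-connected.
\end{Lm}
{\bf Proof.} By (\ref{kant}), a Cauchy sequence in $Y_{n}$ converges in $l_{1}(Z)$, and the limit lies in $Y_{n}$. The supports of late terms meet the support of the limit, so by (\ref{kant}) the sequence converges in $Y_{n}$.

For connectedness we may replace the ball by the cube $Q:=[-1,1]^{l}$ with the supremum norm, where $1\leq l\leq n$. If $x,y\in\partial Q$ and $0\leq t'\leq t$, then $t-t'\leq|tx-t'y|$ and $t'|x-y|\leq 2|tx-t'y|$. This has two consequences for maps of $\partial Q$ into a normed space.
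\begin{itemize}
\item The {\em cone map} $tx\mapsto(1-t)q+th(x)$, $0\leq t\leq 1$, has Lipschitz constant at most $\sup\|h-q\|+2L(h)$.
\item The {\em collar map} $tx\mapsto(2-t)h_{0}(x)+(t-1)h_{1}(x)$, $1\leq t\leq 2$, has Lipschitz constant at most $\sup\|h_{1}-h_{0}\|+2\max_{i}L(h_{i})$.
\end{itemize}
Let $f:\partial Q\to Y_{n}$ be $L$-Lipschitz. Fix $x_{0}\in\partial Q$ and put $\varepsilon:=1/(10n+10)$.

Suppose first that $L\leq\varepsilon$. The set $A$ of atoms of $f(x_{0})$ of mass greater than $2L$ is nonempty. It lies in $\supp f(x)$ for every $x$, because $\|f(x)-f(x_{0})\|_{*}\leq 2L$. Form $q$ from $f(x_{0})$ by moving the mass outside $A$ to a point of $A$. Then $\|f(x)-q\|_{*}\leq 2(n+1)L$. The cone map of $f$ with vertex $q$ takes values in $Y_{n}$ and is $(2n+4)L$-Lipschitz.

Now suppose that $L>\varepsilon$. Let $w$ be the cone map of $b\circ f$ with vertex $b(f(x_{0}))$. It is $4L$-Lipschitz, and its values are finitely supported sequences. Divide $Q$ into equal cubes of side $h$, where $\varepsilon/(2L)\leq h\leq\varepsilon/L$. Triangulate them in the standard way by ordering the coordinates. There are no new vertices, and the barycentric coordinates $\lambda_{v}$ are $2/h$-Lipschitz. Label the vertices as follows:
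\begin{itemize}
\item for $v\in\partial Q$, let $a(v)$ be an atom of $f(v)$ of mass at least $1/(n+1)$;
\item for interior $v$, let $a(v)$ be obtained by rounding each coordinate of $w(v)$ to the nearest integer, with ties rounded up.
\end{itemize}
Since $Lh\leq\varepsilon<1/(n+1)$, we have
\begin{equation}\label{atom}
a(v)\in\supp f(x)\qquad\text{whenever } v,x\in\partial Q \text{ and } |v-x|\leq h.
\end{equation}

We claim that the labels of any simplex form a set of diameter at most $1$. If all its vertices are interior, the values $w(v)$ differ by at most $4\varepsilon<1$, and the claim follows. Otherwise let $x$ be a boundary vertex of the simplex. There are integers $j_{i}$ with $\supp f(x)\subset\prod_{i}\{j_{i},j_{i}+1\}$. The boundary labels lie in this product by (\ref{atom}). So do the interior labels, since $b(f(x))\in\prod_{i}[j_{i},j_{i}+1]$ and $|w(v)-b(f(x))|\leq 4\varepsilon<\frac12$.

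A simplex has $l+1\leq n+1$ vertices. Therefore $g_{0}:=\sum_{v}\lambda_{v}\delta_{a(v)}$ maps $Q$ into $Y_{n}$, and (\ref{kant}) gives $L(g_{0})\leq(n+1)/h\leq 2(n+1)L/\varepsilon$. For $x\in\partial Q$, (\ref{atom}) gives $\supp g_{0}(x)\subset\supp f(x)$. Hence the collar map joining $g_{0}|_{\partial Q}$ to $f$ takes values in $Y_{n}$, and $\|g_{0}(x)-f(x)\|_{*}\leq 1\leq L/\varepsilon$. Glue the collar map to $g_{0}$ and rescale $2Q$ to $Q$. The result is a $C(n)L$-Lipschitz extension of $f$. \ $\Box$

\medskip
{\underline{\em Necessity of the dimension condition}}

We apply Proposition \ref{key} in each of the three settings. Fix a point $m_{0}\in M^{*}$.

\smallskip
{\em Operators of finite depth.} Let $E:Lip(M^{*})\to Lip(M)$ have depth at most $n+1$. For $x\in F_{k}$, take a representation (\ref{depth}) at $x$ and set $\phi(x):=\sum_{i}c_{i}\delta_{\zeta_{k}(m_{i})}$. Then
$$
\langle\phi(x),g\rangle=E(g\circ\zeta_{k})(x),\qquad g\in{\cal G}.
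$$
This gives (i). By (\ref{zeta}) it also gives (ii), with $K=\max\{1,2\|E\|\}$. In view of (\ref{fin}), we conclude that $\dim_{N}M\leq n$. This proves (b)$\Rightarrow$(a) in both theorems.

\smallskip
{\em Lipschitz connected targets.} Assume (d) of Theorem \ref{t1}. By (\ref{zeta}), the maps $m\mapsto\delta_{\zeta_{k}(m)}$ extend to $K/r_{k}$-Lipschitz maps $\phi^{k}:M\to Y_{n}$, with $K$ independent of $k$. Properties (i) and (ii) hold, and (\ref{fin}) applies. So $\dim_{N}M\leq n$.

Now assume (c) instead. Let $Y$ be the space of sequences $(y_{k})$ in $Y_{n}$ with
$$
\sup_{k}r_{k}\|y_{k}-\delta_{\zeta_{k}(m_{0})}\|_{*}<\infty,
$$
with the metric $\sup_{k}r_{k}\|y_{k}-y_{k}'\|_{*}$. Applying Lemma \ref{conn} in each coordinate shows that $Y$ is complete and Lipschitz $(n-1)$-connected. The map $m\mapsto(\delta_{\zeta_{k}(m)})_{k}$ from $M^{*}$ to $Y$ is $2$-Lipschitz, so it has a $K$-Lipschitz extension to $M$ for some $K\geq 1$. The coordinates of this extension are maps $\phi^{k}$ as before, and again $\dim_{N}M\leq n$.

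\smallskip
{\em $p$-Banach targets.} Let $X_{p}$ consist of those $\xi\in l_{1}(Z)$ that can be written as
$$
\xi=\sum_{i}a_{i}(\delta_{u_{i}}-\delta_{v_{i}}),\qquad a_{i}\geq 0,\quad u_{i}\neq v_{i},\quad\sum_{i}(a_{i}|u_{i}-v_{i}|)^{p}<\infty .
$$
Let $\|\xi\|^{p}$ be the infimum of the last sum. This is the Lipschitz free $p$-space over $Z$. It is the quotient of $l_{p}$ by the kernel of a bounded operator into $l_{1}(Z)$, so it is a $p$-Banach space. Moreover $|\langle\xi,g\rangle|\leq\|\xi\|$ for $g\in{\cal G}$.

By (\ref{zeta}), the map
$$
f(m):=\big(r_{k}(\delta_{\zeta_{k}(m)}-\delta_{\zeta_{k}(m_{0})})\big)_{k}
$$
from $M^{*}$ into the $p$-Banach space $l_{\infty}(X_{p})$ is $2$-Lipschitz. Suppose it has a $K$-Lipschitz extension $(G_{k})_{k}$ to $M$, with $K\geq 1$. Then $\phi(x):=\delta_{\zeta_{k}(m_{0})}+G_{k}(x)/r_{k}$ satisfies (i) and (ii).

Given $x\in F_{k}$, choose $z\in N_{k}$ with $d(x,z)<r_{k}$. Then $\|\phi(x)-\delta_{\zeta_{k}(z)}\|<K$. As $|u_{i}-v_{i}|\geq 1$, we can write
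$$
\phi(x)=\delta_{\zeta_{k}(z)}+\sum_{i}a_{i}(\delta_{u_{i}}-\delta_{v_{i}})\qquad\text{with}\quad\sum_{i}a_{i}^{p}\leq K^{p}.
$$
The positive part of $\phi(x)$ is at most $\delta_{\zeta_{k}(z)}+\sum_{i}a_{i}\delta_{u_{i}}$. Therefore
\begin{equation}\label{theta}
\sum_{u}\big(\phi_{u}(x)_{+}\big)^{p}\leq\Theta:=1+K^{p}.
\end{equation}
Define $\eta$ by $(2\eta)^{1-p}=1/(2\Theta)$. If all coordinates of $\phi(x)$ on a set $A$ are less than $2\eta$, then (\ref{theta}) gives $\sum_{u\in A}\phi_{u}(x)_{+}<(2\eta)^{1-p}\Theta=\frac12$. This is (iv). Also by (\ref{theta}), at most $\Theta\eta^{-p}$ coordinates exceed $\eta$. Proposition \ref{key} now yields $\dim_{N}M+1\leq\Theta\eta^{-p}$, and so
\begin{equation}\label{dimK}
(\dim_{N}M+1)^{1-p}\leq 4^{p}(1+K^{p}).
\end{equation}
This proves (c)$\Rightarrow$(a) of Theorem \ref{t2}. Any $K>2e_{p}(M)$ is admissible in (\ref{dimK}), which gives the lower bound in (\ref{ep}).

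\medskip
{\underline{\em Extension operator}}

It remains to prove sufficiency. Let $\dim_{N}M\leq n$, with the constant $c$ of Definition \ref{d2}. Let $M^{o}\subset M$ be closed, and write $\rho(x):=d(x,M^{o})$. The next lemma is essentially contained in [LS].

\begin{Lm}\label{whitney}
There are $\tau\in(0,1)$, depending only on $c$, and a partition ${\cal W}$ of $M\setminus M^{o}$ with the following properties.
\begin{itemize}
\item[(i)] $d(W,M^{o})>0$ and $\diam W\leq d(W,M^{o})$ for all $W\in{\cal W}$.
\item[(ii)] For $x\notin M^{o}$, the ball $B(x,\tau\rho(x))$ meets at most $n+1$ members of ${\cal W}$.
\end{itemize}
\end{Lm}
{\bf Proof.} Put $\Lambda:=2c+3$ and, for $j\in\mathbb Z$,
$$
A_{j}:=\{x:\Lambda^{j}\leq\rho(x)<\Lambda^{j+1}\},\qquad t_{j}:=\frac{\Lambda^{j}}{4c}.
$$
Take an $(n,t_{j},ct_{j})$-partition ${\cal U}_{j}$ of $A_{j}$. Since $t_{j+1}=2ct_{j}+3t_{j}$, we can attach members of ${\cal U}_{j}$ to members of ${\cal U}_{j+1}$ as in the proof of Lemma \ref{union}. Do this for all $j$.

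Suppose that $V\in{\cal U}_{j+1}$ receives an attachment. Then every point within distance $t_{j+1}$ of $V$ satisfies
$$
\rho\leq\Lambda^{j+1}+t_{j}+ct_{j+1}+t_{j+1}<\Lambda^{j+2}.
$$
So $V$ is not itself attached to a member of ${\cal U}_{j+2}$. Thus each set $W$ of the resulting partition ${\cal W}$ consists of one member of some ${\cal U}_{j}$ together with the members of ${\cal U}_{j-1}$ attached to it. Consequently
$$
\diam W\leq ct_{j}+2(c+1)t_{j-1}\leq\Lambda^{j}/2\leq d(W,M^{o}).
$$

Set $\tau:=1/(8c\Lambda^{2})$. If $x\in A_{i}$, the ball $B(x,\tau\rho(x))$ has diameter at most $t_{i-1}$. It lies in $A_{j}\cup A_{j+1}$ for $j=i-1$ or $j=i$. On this union ${\cal W}$ induces the partition given by Lemma \ref{union}, or a coarser one. This gives (ii). \ $\Box$

\medskip
Choose points $a_{W}\in M^{o}$ with $d(a_{W},W)\leq 2d(W,M^{o})$. For $x\notin M^{o}$ set
$$
\psi_{W}(x):=(\tau\rho(x)-d(x,W))_{+},\qquad\theta_{W}(x):=\frac{\psi_{W}(x)}{\sum_{V}\psi_{V}(x)}.
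$$
Each $\psi_{W}$ is $2$-Lipschitz. At a point $x$, at most $n+1$ of them are nonzero, and their sum is at least $\tau\rho(x)$. If $\psi_{W}(x)>0$, then $d(W,M^{o})\leq 2\rho(x)$, and so $d(x,a_{W})\leq 7\rho(x)$. Define
$$
(Ef)(x):=\left\{
\begin{array}{ll}
f(x)&\text{if } x\in M^{o},\\
\sum_{W}\theta_{W}(x)f(a_{W})&\text{if } x\notin M^{o}.
\end{array}\right.
$$
This operator has depth at most $n+1$.

To estimate its norm, let $L(f)\leq 1$. For $x\notin M^{o}$ and $z\in M^{o}$ we have
$$
|Ef(x)-f(z)|\leq 7\rho(x)+d(x,z)\leq 8d(x,z).
$$
Now let $x,y\notin M^{o}$ with $\rho(y)\leq\rho(x)$. If $d(x,y)\geq\rho(x)$, pass through a point $z\in M^{o}$ with $d(x,z)\leq 2\rho(x)$. This gives $|Ef(x)-Ef(y)|\leq 40d(x,y)$. If $d(x,y)<\rho(x)$, then all the points $a_{W}$ involved at $x$ or $y$ are within $16\rho(x)$ of each other, and
$$
\sum_{W}|\theta_{W}(x)-\theta_{W}(y)|\leq\frac{2\sum_{W}|\psi_{W}(x)-\psi_{W}(y)|}{\sum_{W}\psi_{W}(x)}\leq\frac{8(n+1)d(x,y)}{\tau\rho(x)}.
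$$
Altogether $\|E\|\leq C:=128(n+1)/\tau$. This proves (a)$\Rightarrow$(b) in both theorems, with a bound independent of $M^{o}$.

All the remaining targets are complete, so maps into them extend first to the closure of their domain. We may therefore keep assuming that $M^{o}$ is closed.

For $n\geq 1$, the implications (a)$\Rightarrow$(c) and (a)$\Rightarrow$(d) of Theorem \ref{t1} follow from the Lang--Schlichenmaier theorem stated in Section 1 and Lemma \ref{conn}. For $n=0$, the operator $E$ is composition with a retraction onto $M^{o}$. Testing on distance functions shows that this retraction is $C$-Lipschitz, which gives (c) and (d). Theorem \ref{t1} is proved.

Finally, apply the same formula for $E$ to a Lipschitz map $f$ with values in a $p$-Banach space. For $x,y\in M$, the difference $Ef(x)-Ef(y)$ is the integral of $f$ against a signed measure of total mass zero with at most $2n+2$ atoms. Scalar Lipschitz functions on these atoms extend to $M^{o}$ with the same constant. So by the Kantorovich--Rubinstein duality, the positive part of this measure can be transported to its negative part at cost at most $Cd(x,y)$.

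An extreme optimal plan is supported on a forest, hence on at most $2n+1$ pairs of atoms. Let $\omega_{i}$ be the cost spent on the $i$-th pair. Then
$$
\|Ef(x)-Ef(y)\|^{p}\leq L(f)^{p}\sum_{i}\omega_{i}^{p}\leq L(f)^{p}(2n+1)^{1-p}\big(Cd(x,y)\big)^{p}.
$$
This gives (a)$\Rightarrow$(c) of Theorem \ref{t2} and the upper bound in (\ref{ep}). \ $\Box$

\sect{Proof of Theorem \ref{t3}}

We use the following case of the Lee--Naor theorem; see [LN, \S\S 2--4] and the formulation in [NS, \S 5]. Let $M^{o}$ be separable. Suppose that for every $\Delta>0$ it has a random partition into sets of diameter at most $\Delta$ such that each ball of radius $\Delta/2$ lies in a single set with probability at least $\frac12$. Then for every $\widehat M\supset M^{o}$ and every Banach space $X$ there is a simultaneous extension $Lip(M^{o},X)\to Lip(\widehat M,X)$ whose norm is bounded by a numerical constant. The hypothesis passes to subspaces.

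For $k\geq 1$ let $Q_{k}$ be the cube $[0,1]^{k}$ with the metric
$$
d(x,y):=2^{-k}|x-y|^{\alpha_{k}},\qquad\alpha_{k}:=\frac{1}{\log_{2}(4k)},
$$
where $|\cdot|$ is the supremum norm. Let $M$ be the disjoint union of the $Q_{k}$ and one further point $o$. Declare each point of $Q_{k}$ to be at distance $2^{-k}$ from $o$ and from each point of $Q_{l}$, $l>k$. Since $\diam Q_{k}=2^{-k}$, this defines a compact metric space.

Given $\Delta>0$, put $o$ and all the cubes with $2^{-k}\leq\Delta$ into one set. Cut each remaining cube by a grid of side $h_{k}$ with a uniformly random shift, where $2^{-k}h_{k}^{\alpha_{k}}=\Delta$. All the resulting sets have diameter at most $\Delta$.

A ball of radius $\Delta/2$ centered in the first set stays inside it. A ball of radius $\Delta/2$ centered in one of the remaining cubes $Q_{k}$ stays in $Q_{k}$. There it is a ball of radius $2^{-1/\alpha_{k}}h_{k}=h_{k}/(4k)$ for the supremum norm. The grid cuts it with probability at most $k\cdot\frac{2}{4k}=\frac12$. So (i) follows from the Lee--Naor theorem.

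On the other hand, $M$ contains topological cubes of every dimension, and the Nagata dimension is at least the topological dimension [LS, \S 2]. Hence $\dim_{N}M=\infty$, and Theorem \ref{t2} gives (ii). \ $\Box$

\end{document}
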